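\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fo}{\mathfrak{o}}

\numberwithin{equation}{section}

\title[Integrality for infinite forbidden families]{Integrality in the real strict order property hierarchy for infinite forbidden families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutchnik extended Shelah's properties $\NSOP_n$ to real parameters, attached a real number $\fo(\cH)$ to a hereditary class $\cH$, and proved that $\fo(\cH)$ is an integer when $\cH$ is defined by finitely many forbidden weakly embedded substructures. We prove integrality for infinite forbidden families whose Gaifman graphs exclude a minor or have bounded tree-independence number. In such a class, $\NSOP_n$ implies that a relation with an infinite chain realizes every directed graph with no directed cycle of length less than $n$. We obtain the same conclusion for all first-order formulas in a complete, model complete theory whose age is defined by a forbidden family of bounded treewidth.

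The proof takes an inverse limit of helix maps and studies a minimal subsystem of the resulting compact directed graph. The problem for arbitrary hereditary classes remains open. We show that it cannot be settled positively by a fixed finite number of rounds of helix maps, even when helix maps of all kinds are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Shelah \cite{She96} stratified the theories without the strict order property by the lengths of the cycles that a definable relation is forced to contain. For an integer $n\geq 3$, a theory is $\NSOP_n$ if every definable relation $R(x,y)$ that has a \emph{chain}, meaning a sequence $(a_i)_{i<\omega}$ with $R(a_i,a_j)$ for $i<j$, also has a directed $n$-cycle. Mutchnik found a way to let the parameter vary continuously.

\begin{definition}[Mutchnik \cite{Mut25}]\label{real}
For a real number $r\geq 3$, let $S_r$ be the directed graph on $\mathbb{R}/r\mathbb{Z}$ with an edge from $\theta$ to $\theta+s$ for each $0<s\leq 1$. A theory is $\NSOP_r$ if for every definable relation $R$ with a chain there are tuples $(a_\theta)_{\theta\in S_r}$ such that $R(a_\theta,a_\psi)$ holds for every edge $\theta\to\psi$. Otherwise it has $\SOP_r$.
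\end{definition}

For integer $r$ this agrees with Shelah's definition. It also makes sense for a hereditary class $\cH$ of finite relational structures, with quantifier-free types in place of formulas, and $\fo(\cH)$ denotes the supremum of the $r$ for which $\cH$ has $\SOP_r$. Mutchnik asked whether the real parameters give new properties, for theories or for hereditary classes, and whether $\fo(\cH)$ is always an integer \cite[Questions 2.9 and 2.14]{Mut25}. His main result \cite[Theorem 3.1]{Mut25} is that $\fo(\cH(\cF))$ is an integer for \emph{finite} $\cF$, where $\cH(\cF)$ is the class of structures into which no member of $\cF$ weakly embeds.

In \cite{Mut26} he considers a stronger assertion: under $\NSOP_n$, a relation with a chain realizes every directed graph with no directed cycle of length less than $n$. He notes that his proof gives this for finite $\cF$, and shows that its truth in general would collapse the hierarchy $(\NSOP_n)_{n\geq 3}$ within $\mathrm{NTP}_2$. Bailetti \cite{Bai26} draws a further consequence from the same hypothesis. For first-order theories and $n=3$ the assertion follows from \cite{Mut26} together with Chernikov's theorem that $\SOP_2=\SOP_3$ \cite{Che26}. That case concerns only parameters $r\leq 3$. For $r>3$, the theorem for finite $\cF$ is the strongest integrality result we know of.

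We replace finiteness of $\cF$ by a condition on the shape of its members. We call $\cF$ \emph{tame} if, among the induced minors of the Gaifman graphs of its members, the size of a clique minor is bounded in terms of the chromatic number (Definition \ref{tame}). Finite families are tame. So are arbitrary families of labelled cycles, of planar structures, of structures of bounded treewidth, and of tournaments.

\begin{theorem}\label{main}
Let $\cF$ be a tame family, for example any family whose Gaifman graphs exclude a fixed minor, and let $\cH=\cH(\cF)$.
\begin{enumerate}
\item If $n\geq 3$ is an integer and $\cH$ is $\NSOP_n$, then every pair with a chain in $\cH$ realizes every directed graph with no directed cycle of length less than $n$.
\item For real $r\geq 3$, $\cH$ is $\NSOP_r$ if and only if it is $\NSOP_{\lceil r\rceil}$. In particular, if $\cH$ has $\SOP_3$, then $\fo(\cH)$ is an integer or $\infty$.
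\end{enumerate}
\end{theorem}

The method also reaches formulas with quantifiers. Recall that the \emph{age} of a structure is the class of finite structures that embed in it.

\begin{theorem}\label{fo}
Let $T$ be a complete, model complete theory in a finite relational language. Suppose that its models have age $\cH(\cF)$, where the Gaifman graphs of the members of $\cF$ have bounded treewidth. If $T$ is $\NSOP_n$, then every definable relation with a chain realizes every directed graph with no directed cycle of length less than $n$. Hence, for real $r\geq 3$, $T$ is $\NSOP_r$ if and only if it is $\NSOP_{\lceil r\rceil}$.
\end{theorem}

This applies in particular to the theories of existentially closed graphs omitting finitely many connected subgraphs, studied by Cherlin, Shelah and Shi \cite{CSS99}.

Like the proof in \cite{Mut25}, ours begins with the \emph{helix maps} that go back to Malliaris \cite{Mal10}. Under $\NSOP_n$, a helix cover of an omitted graph is again omitted. Mutchnik uses them to remove short directed cycles one at a time, which suffices when the forbidden structures have bounded size. When they do not, an omitted graph with only long cycles is no contradiction, and Example \ref{wheels} shows that even planar graphs of this kind can be indecomposable in the sense of \cite{Mut25}.

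We instead apply all helix maps, infinitely often, and pass to the inverse limit. This is a compact directed graph, and we treat its edge relation as a dynamical system. In a minimal subsystem, a generic point lies on a path with no side edges. If only a small part of the graph were connected to a short segment of that path, one more helix map would destroy the subsystem. So the segment lies in a large connected set with many exits. By minimality each exit leads to another such set, and different exits must lead to different sets. This produces minors of large minimum degree in the finite approximations, contradicting tameness.

We have not been able to remove the hypothesis on $\cF$, and the general forms of Mutchnik's questions remain open. In the direction of a counterexample, he showed that a restricted class of helix maps, the interval helix maps, cannot prove integrality in general \cite[Theorem 4.6]{Mut25}. We complement this in Theorem \ref{rounds}: unrestricted helix maps cannot prove it in any fixed finite number of rounds.

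Section 2 contains the definitions and reduces both theorems to a statement about directed graphs. Section 3 proves that statement, Theorem \ref{minors}, and deduces Theorems \ref{main} and \ref{fo}. Section 4 discusses the general case.

\section{Definitions and reduction to directed graphs}

A \emph{graph} is a directed graph without loops or directed $2$-cycles. Two vertices are \emph{adjacent} if there is an edge between them in either direction, and two sets are adjacent if they contain adjacent vertices. Walks, distance, connectedness, colorings, minors and treewidth refer to the underlying undirected graph, while a \emph{directed} walk follows the edges. We write $G[V]$ for the subgraph induced on $V$. An \emph{induced minor} is obtained by deleting vertices and contracting edges.

\subsection{Hereditary classes}

Fix a finite relational language. A \emph{hereditary class} is a class of finite structures closed under isomorphism and induced substructures. An infinite structure is said to belong to it if all its finite substructures do. A \emph{weak embedding} is an injective map that preserves each relation, though not necessarily its complement. For a family $\cF$ of finite structures, $\cH(\cF)$ is the class of finite structures into which no member of $\cF$ weakly embeds. For tuples, $\equiv$ denotes equality of quantifier-free types.

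\begin{definition}[\cite{Mut25}]
Let $AB$ be a finite structure enumerated by two tuples $A,B$ of the same length. The pair $AB$ \emph{realizes} a graph $G$ in $\cH$ if some structure in $\cH$ contains tuples $(A_v)_{v\in G}$ with $A_uA_v\equiv AB$ for all edges $u\to v$. It \emph{has a chain} if it realizes $(\omega,<)$. The class $\cH$ is $\NSOP_r$ if every pair with a chain realizes $S_r$, and otherwise has $\SOP_r$. Finally, $\fo(\cH)=\sup\{r\geq 3:\cH\text{ has }\SOP_r\}$.
\end{definition}

For an integer $n$, it is equivalent to ask that every pair with a chain realize the directed $n$-cycle \cite[Section 2]{Mut25}. Since $S_r$ contains a directed $\lceil r\rceil$-cycle, $\NSOP_r$ implies $\NSOP_{\lceil r\rceil}$.

The \emph{Gaifman graph} of a structure is the undirected graph in which two distinct elements are adjacent when they occur together in a tuple of some relation.

\begin{definition}\label{tame}
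A family $\cF$ is \emph{tame} if for every $c$ there is $t$ such that no $c$-colorable induced minor of the Gaifman graph of a member of $\cF$ has the complete graph on $t$ vertices as a minor.
\end{definition}

\begin{example}
If the Gaifman graphs exclude a fixed minor, then $\cF$ is tame, with $t$ independent of $c$.

Suppose instead that each Gaifman graph has a tree decomposition in which no bag contains an independent set of size greater than $\alpha$. This says that the \emph{tree-independence number} \cite{DMS24} is at most $\alpha$, and it holds with $\alpha=1$ for complete and chordal graphs. The condition passes to induced minors, and in a $c$-colorable one the bags have size at most $c\alpha$. So $\cF$ is tame.

Finite unions of tame families are tame.
\end{example}

\subsection{Helix maps}

Fix an integer $n\geq 3$. Indices of parts are taken modulo $n$.

\begin{definition}[{\cite[Definitions 3.6 and 3.7]{Mut25}}]
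A \emph{cyclic $n$-decomposition} of a graph $G$ is a partition $G=G_0\sqcup\dots\sqcup G_{n-1}\sqcup D$, possibly with empty pieces, such that every edge lies within some $G_i\cup G_{i+1}\cup D$. We call the $G_i$ its \emph{parts}.

For $\ell\leq\omega$, the \emph{helix cover} $G^\ell$ has as vertices the elements of $D$ and the pairs $(v,t)$ with $v\in G\setminus D$ and $t<\ell$. We call $t$ the \emph{height} of $(v,t)$. An edge of $G$ between $u$ and $v$ gives edges of $G^\ell$, in the same direction, as follows:
\begin{itemize}
\item between $(u,t)$ and $(v,t)$, if $u$ and $v$ lie in the same part;
\item between $(u,s)$ and $(v,t)$ for all $s<t$, if $u\in G_i$ and $v\in G_{i+1}$;
\item between every copy of $u$ and every copy of $v$, if $u$ or $v$ lies in $D$.
\end{itemize}
The projection $G^\ell\to G$ is the \emph{$n$-helix map} of length $\ell$.
\end{definition}

The next definition records what we shall know about the graphs that a relation omits.

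\begin{definition}
A class $\cB$ of finite graphs is \emph{$n$-persistent} if
\begin{enumerate}
\item every member of $\cB$ has a directed cycle, and
\item for every $K\in\cB$ and every cyclic $n$-decomposition of $K$, some member of $\cB$ has a homomorphism to $K^\omega$.
\end{enumerate}
\end{definition}

\subsection{Templates}

We pass from structures to graphs by free amalgamation, as in \cite[Lemma 3.3]{Mut25}. We also allow witnesses for existential quantifiers, and we keep track of Gaifman graphs.

\begin{definition}
A \emph{template} $\Theta$ is a finite structure on a set $C\sqcup A\sqcup A'\sqcup E$, together with an isomorphism $CA\to CA'$ fixing $C$ pointwise. For a graph $G$, the structure $\Theta(G)$ consists of $C$, a copy $A_v$ of $A$ for each vertex $v$, and a copy $E_e$ of $E$ for each edge $e$. Each $CA_v$ is a copy of $CA$. For each edge $e$ from $u$ to $v$, the set $CA_uA_vE_e$ is a copy of $CAA'E$. No other relations hold.

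The template is \emph{chained} in $\cH$ if $\Theta(G)\in\cH$ for every finite graph $G$ without directed cycles.
\end{definition}

For the rest of this section, $\cH=\cH(\cF)$.

\begin{lemma}\label{templates}
\begin{enumerate}
\item For each pair $AB$ with a chain in $\cH$ there is a chained template with $E=\emptyset$ such that $AB$ realizes $G$ whenever $\Theta(G)\in\cH$.
\item Suppose the models of a complete theory $T$ have age $\cH$. For each existential formula $R(x,y)$ with a chain there is a chained template such that $R$ realizes $G$ whenever $\Theta(G)\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(A_i)$ be a chain. If the $p$th coordinate of $A_i$ equals the $q$th coordinate of $A_j$ for some $i<j$, then it does so for all $i<j$. Comparing $A_0$ and $A_1$ with $A_2$ shows that the $p$th coordinate is constant. So the $A_i$ are pairwise disjoint outside the set $C$ of values of the constant coordinates, and $A_0A_1$ is a template with $E=\emptyset$. The tuples corresponding to the sets $CA_v$ in $\Theta(G)$ realize $G$. If $G$ is finite and has no directed cycles, we may number its vertices so that all edges increase. Then $\Theta(G)$ weakly embeds in the chain, so it belongs to $\cH$.

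(2) Choose a chain $(a_i)$ and witnesses $e_{ij}$ for $R(a_i,a_j)$. By Ramsey's theorem and compactness, we may assume that the indices range over $\mathbb{Q}$ and that the type of the subarray on $i_1<\dots<i_k$ depends only on $k$. Regard each coordinate of $a_ia_je_{ij}$ as a function $f(i,j)$. Suppose that $f(i,j)=g(i',j')$ and that one of $i,j$ is not among $i',j'$. Moving that index slightly, we see that $f$ does not depend on the corresponding argument.

Let $C$ be the set of values of the constant functions. Let $A_i$ be the set of values at $i$ of the functions depending on exactly one argument, and $E_{ij}$ the set of values at $(i,j)$ of the remaining functions. By the previous paragraph these sets are pairwise disjoint. The structures $CA_iA_jE_{ij}$ are all copies of one template, each contains $a_ia_je_{ij}$, and $a_i\subseteq CA_i$. The template is chained as in (1). If $\Theta(G)\in\cH$, then $\Theta(G)$ embeds in a model of $T$. There the copies of $a_0$ in the sets $CA_v$ realize $G$, since the witnesses are present.
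\end{proof}

In (2) we take $R$ to have no parameters. Parameters will be dealt with in the proof of Theorem \ref{fo}.

The next lemma is Malliaris's diagonal argument \cite[proof of Theorem 7.7]{Mal10}, in the form of \cite[Fact 3.8]{Mut25}. We include a proof because we need to accommodate the sets $E_e$.

\begin{lemma}\label{helix}
Let $\Theta$ be a template. Assume either that $E=\emptyset$ and $\cH$ is $\NSOP_n$, or that $\cH$ is the age of the models of a complete $\NSOP_n$ theory. Let $G$ be a finite graph with a cyclic $n$-decomposition. If $\Theta(G^\omega)\in\cH$, then $\Theta(G)\in\cH$.
\end{lemma}

\begin{proof}
Fix $N>|\Theta(G)|^2$. Let $V_j\subseteq G^\omega$ consist of $D$ and the vertices with heights in $[jN,(j+1)N)$. Let $b_j$ enumerate $\Theta(G^\omega[V_j])$, compatibly with translation of heights, and put $M=\Theta(G^\omega[V_0\cup V_1])$. Let $\varphi(x,y)$ say that some embedding of $M$ sends $b_0$ to $x$ and $b_1$ to $y$. Then $\varphi(b_j,b_{j'})$ holds in $\Theta(G^\omega)$ for $j<j'$. The formula $\varphi$ is existential, and when $E=\emptyset$ it is the quantifier-free type of $b_0b_1$. Under either hypothesis, we obtain a structure $M'\in\cH$ and embeddings $\iota_i\colon M\to M'$, for $i\in\mathbb{Z}/n\mathbb{Z}$, with $\iota_i(b_1)=\iota_{i+1}(b_0)$.

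Choose $t_0,\dots,t_{n-1}<N$. For each $i$, embed $G[D\cup G_i\cup G_{i+1}]$ in $G^\omega[V_0\cup V_1]$ by placing $G_i$ at height $t_i$ and $G_{i+1}$ at height $N+t_{i+1}$. Applying $\Theta$ and then $\iota_i$ embeds the piece $\Theta(G[D\cup G_i\cup G_{i+1}])$ in $M'$. These $n$ embeddings agree on their overlaps, and every tuple of a relation of $\Theta(G)$ lies in one of the pieces. So together they define a map $\psi\colon\Theta(G)\to M'$ preserving all relations.

It remains to make $\psi$ injective. For $x\in\Theta(G)$, let $I(x)$ be the set of $i$ such that $G_i$ contains the vertex, or an end of the edge, over which $x$ lies. Put $I(x)=\emptyset$ for $x\in C$. Then $\psi(x)$ depends only on the $t_i$ with $i\in I(x)$, and is injective as a function of each of them. Let $x\neq y$. If $I(x)=I(y)$, then $x$ and $y$ lie in a common piece, so $\psi(x)\neq\psi(y)$. Otherwise, for independent uniform choices of the $t_i$, the probability that $\psi(x)=\psi(y)$ is at most $1/N$. Hence some choice makes $\psi$ a weak embedding.
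\end{proof}

\begin{lemma}\label{obstruction}
Suppose $\Theta(G)\notin\cH$. Then there are $F\in\cF$ and a finite graph $K$, with a homomorphism to $G$, such that $\Theta(K)\notin\cH$ and the following hold.
\begin{enumerate}
\item If $E=\emptyset$, then $K$ is an orientation of an induced minor of the Gaifman graph of $F$.
\item If that Gaifman graph has treewidth at most $w$, then $K$ has treewidth at most $2w+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F\in\cF$ weakly embedded in $\Theta(G)$, identify its elements with their images, and let $\Gamma$ be its Gaifman graph. For $v\in G$, let $F_v$ be the set of elements of $F$ that lie in $A_v$, or in $E_e$ for an edge $e$ at $v$. The vertices of $K$ are the pairs $(v,P)$, where $P$ is a component of $\Gamma[F_v]$. There is an edge $(u,P)\to(v,Q)$ if $u\to v$ and the sets $P,Q$ intersect or are adjacent in $\Gamma$. The first projection is a homomorphism to $G$.

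We lift the inclusion $F\to\Theta(G)$ to $\Theta(K)$. Elements of $C$ are fixed. An element of $F\cap A_v$ lies in a unique component $P$ of $\Gamma[F_v]$, and goes to its copy in $A_{(v,P)}$. An element of $F\cap E_e$, where $e$ is $u\to v$, lies in unique components $P$ of $\Gamma[F_u]$ and $Q$ of $\Gamma[F_v]$. It goes to its copy over the edge $(u,P)\to(v,Q)$. This lift is injective because the inclusion is.

Every tuple of a relation of $F$ lies in $C$, in some $CA_v$, or in some $CA_uA_vE_e$. Its entries form a clique in $\Gamma$, so they meet at most one component of $\Gamma[F_u]$ and at most one of $\Gamma[F_v]$. If they meet one of each, these two vertices of $K$ are joined by an edge. So the lifted tuple satisfies the relation in $\Theta(K)$. Thus $F$ weakly embeds in $\Theta(K)$.

If $E=\emptyset$, we obtain $K$ from $\Gamma$ by deleting $F\cap C$ and contracting the components, which proves (1). For (2), take a tree decomposition of $\Gamma$ and replace each element of a bag by the at most two vertices $(v,P)$ such that $P$ contains it. Since each $P$ is connected, this is a tree decomposition of $K$.
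\end{proof}

\section{Integrality of $\fo(\cH(\cF))$ for $\cF$ tame}

Both main theorems will follow from this statement about graphs.

\begin{theorem}\label{minors}
Let $n\geq 3$, let $\cB$ be $n$-persistent, and suppose $K_0\in\cB$ has no directed cycle of length less than $n$. Then for every $k$ there is $K\in\cB$ that has a homomorphism to $K_0$ and has a minor of minimum degree at least $k$.
\end{theorem}

We fix $\cB$ and $K_0$ until the end of its proof.

\subsection{The inverse limit}

A cyclic $n$-decomposition of $K$ pulls back along any homomorphism $K'\to K$, and there is an induced homomorphism between the helix covers. A finite graph has finitely many decompositions. Applying persistence to each in turn, we obtain a sequence of homomorphisms
\[
K_0\longleftarrow K_1\longleftarrow K_2\longleftarrow\cdots
\]
between members of $\cB$ such that $K_{m+1}\to K_m$ factors through the helix map of \emph{every} cyclic $n$-decomposition of $K_m$.

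Given a decomposition of $K_m$, call a closed walk in $K_{m+1}$ \emph{winding} if its image avoids $D$, stays in the same part or moves to the next part at each step, and moves at least once. The heights along such a walk would never decrease and would increase at least once. Therefore:
\begin{equation}\label{nowinding}
\text{no cyclic $n$-decomposition of $K_m$ admits a winding closed walk in $K_{m+1}$.}
\end{equation}

Let $X=\varprojlim K_m$, with projections $\pi_m$. It is a compact metrizable space. We make it a graph by putting $x\to y$ if $\pi_m(x)\to\pi_m(y)$ for all $m$, so that the edge relation is closed. By compactness, if two closed subsets of $X$ are disjoint, or are nonadjacent, then so are their images in $K_m$ for all large $m$.

Call a nonempty closed set $B\subseteq X$ \emph{linked} if $K_m[\pi_m(B)]$ is connected for every $m$. Singletons are linked, and so is the union of two linked sets that intersect or are adjacent. A \emph{ring} is a sequence of pairwise disjoint linked sets $(B_i)_{i\in\mathbb{Z}/n\mathbb{Z}}$ such that distinct $B_i$ and $B_j$ are adjacent exactly when $j=i\pm1$.

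The second assertion of the following lemma is the limiting form of Mutchnik's cycle removal \cite[Proposition 3.11]{Mut25}.

\begin{lemma}\label{rings}
There are no rings in $X$. In particular, $X$ has no directed cycles.
\end{lemma}

\begin{proof}
Given a ring, for large $m$ the sets $\pi_m(B_i)$ are the parts of a cyclic $n$-decomposition of $K_m$, with $D$ the complement of their union. The sets $\pi_{m+1}(B_i)$ are connected, and consecutive ones are adjacent. Passing through them in order gives a winding closed walk, contrary to \eqref{nowinding}.

A shortest directed cycle in $X$ would be induced. It would have length at least $n$, because it maps to $K_0$. Dividing it into $n$ nonempty arcs would give a ring.
\end{proof}

\subsection{A minimal subsystem}

Call a nonempty closed subset of $X$ \emph{viable} if each of its points has both an in-neighbor and an out-neighbor in it. Each $K_m$ has a directed cycle, so by compactness $X$ contains a two-way infinite directed walk. The closure of such a walk is viable, and the intersection of a chain of viable sets is viable. By Zorn's lemma there is a minimal viable set $Z$.

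From now on, neighbors of points of $Z$ are taken in $Z$. We put $Z_m=K_m[\pi_m(Z)]$, so that $Z=\varprojlim Z_m$.

\begin{lemma}\label{recurrence}
For every nonempty open $U\subseteq Z$ there is $L$ such that every directed walk of length $L$ in $Z$ meets $U$.
\end{lemma}

\begin{proof}
Otherwise the compact set $Z\setminus U$ contains arbitrarily long directed walks, and hence a two-way infinite one. Its closure is a viable proper subset of $Z$.
\end{proof}

The next proof is a Baire category argument of a kind familiar in the dynamics of closed relations; compare \cite[Section 3]{Aki12}.

\begin{lemma}\label{generic}
There are distinct points $z_i\in Z$, for $i\in\mathbb{Z}$, such that $z_i\to z_{i+1}$ and the only neighbors of $z_i$ in $Z$ are $z_{i-1}$ and $z_{i+1}$.
\end{lemma}

\begin{proof}
For open $U\subseteq Z$, let $U^{+}$ be the set of points all of whose out-neighbors lie in $U$, and define $U^{-}$ in the same way with in-neighbors. These sets are open, since the edge relation is compact. If $U$ is nonempty, then so is $U^{+}$. Indeed, otherwise every point would have an out-neighbor outside $U$, giving an infinite directed walk that avoids $U$. Likewise $U^{-}$ is nonempty.

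Suppose $\mathcal{U}$ is a family of open sets with dense union. We claim that $\bigcup_{U\in\mathcal{U}}U^{+}$ is dense. Given a nonempty open set $V$, choose $U\in\mathcal{U}$ meeting $V^{-}$, and choose $x\in(U\cap V^{-})^{+}$. Then $x\in U^{+}$. Also $x$ has an out-neighbor in $V^{-}$, so $x\in V$.

Apply this to the fibers of $\pi_m$, for each $m$. It follows that the points with exactly one out-neighbor form a comeager set. Apply it next to single dense open sets. It follows that if $S$ is comeager, then so is the set of points all of whose out-neighbors lie in $S$. The same statements hold for in-neighbors.

Put $Y_0=Z$, and let $Y_{j+1}$ be the set of points having exactly one in-neighbor and exactly one out-neighbor, both in $Y_j$. Each $Y_j$ is comeager, so $Y=\bigcap_jY_j$ is nonempty. Every point of $Y$ has exactly one in-neighbor and one out-neighbor, and both lie in $Y$. Following them in both directions gives the $z_i$, which are distinct by Lemma \ref{rings}.
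\end{proof}

\subsection{Construction of the minor}

\begin{proof}[Proof of Theorem \ref{minors}]
Fix $k$, put $R=6n(k+1)$, and take $(z_i)$ from Lemma \ref{generic}. We first introduce two coordinates near $z_0$.

Choose $m_0$ such that $\pi_{m_0}$ maps $z_{-R},\dots,z_R$ isomorphically onto an induced directed path in $K_{m_0}$. For a vertex $x$ of $Z$, or of $Z_m$ with $m\geq m_0$, put $h(x)=i$ if $|i|\leq R$ and the image of $x$ in $K_{m_0}$ is $\pi_{m_0}(z_i)$. Otherwise leave $h(x)$ undefined.

The points of $Z$ within distance $R$ of $z_0$ are exactly $z_{-R},\dots,z_R$. Hence there is $m_1\geq m_0$ such that $h$ is defined at every vertex of $Z_{m_1}$ within distance $R$ of $\pi_{m_1}(z_0)$. If there were not, K\H{o}nig's lemma would give a walk of length at most $R$ in $Z$ from $z_0$ to a point where $h$ is undefined. For a vertex $x$ of $Z$, or of $Z_m$ with $m\geq m_1$, let $\rho(x)$ be the distance in $Z_{m_1}$ from the image of $x$ to $\pi_{m_1}(z_0)$. In each of these graphs:
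\begin{enumerate}
\item[(a)] $\rho$ changes by at most $1$ along an edge;
\item[(b)] $h(x)$ is defined whenever $\rho(x)\leq R$, and $h(x)=0$ if $\rho(x)=0$;
\item[(c)] if $x\to y$ and $h$ is defined at both, then $h(y)=h(x)+1$.
\end{enumerate}

For $m\geq m_1$, a \emph{central component} of $Z_m$ is a connected component of
\[
Z_m\bigl[\{x: h(x)\text{ is defined and }0\leq h(x)\leq n\}\bigr]
\]
that contains a vertex with $\rho=0$. Every vertex with $\rho=0$ lies in one.

\begin{claim}\label{large}
On each central component, $\rho$ takes every integer value from $0$ to $R$.
\end{claim}

\begin{proof}[Proof of claim]
Let $C$ be a central component of $Z_m$. By (a), if the claim fails then $\rho<R$ on $C$, so $h$ is defined at all neighbors of $C$ in $Z_m$. Put
\[
G_i=C\cap h^{-1}(i)\quad(1\leq i\leq n-1),\qquad
G_0=Z_m\setminus\bigcup_{i=1}^{n-1}G_i,\qquad
D=K_m\setminus Z_m.
\]
For $1\leq i\leq n-1$, every neighbor in $Z_m$ of a vertex of $G_i$ has $h=i\pm1$, and so belongs to $C$. By (c), we have defined a cyclic $n$-decomposition of $K_m$ in which each edge of $Z_m$ stays in a part or is directed from a part to the next. Moreover $G_1\neq\emptyset$, since it contains the out-neighbors in $Z_m$ of any vertex of $C$ with $\rho=0$.

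By Lemma \ref{recurrence}, an infinite directed walk in $Z$ visits $\pi_m^{-1}(G_1)$ infinitely often. Its image in the finite graph $K_{m+1}$ therefore contains a directed closed walk through a vertex lying over $G_1$. This walk is winding, contrary to \eqref{nowinding}.
\end{proof}

For each central component $C$ and each $a\in\{0,\dots,k\}$, choose a vertex of $C$ with $\rho=6na$, and follow a directed walk from it in $Z_m$. By (a)--(c), the walk stays in $C$ until it reaches a vertex with $h=n+1$, which takes at most $n+1$ steps. Call this vertex the \emph{exit} $y(C,a)$. It has an in-neighbor in $C$, and
\begin{equation}\label{exit}
h(y(C,a))=n+1,\qquad |\rho(y(C,a))-6na|\leq n+1.
\end{equation}

Apply Lemma \ref{recurrence} to the nonempty open set $\{x\in Z:\rho(x)=0\}$. This gives $L$, independent of $m$, such that every vertex of $Z_m$ has a directed walk of length at most $L$ to a central component. For each vertex outside the central components, choose an out-neighbor on a shortest directed path to their union. Following these choices, every vertex reaches a central component within $L$ steps. We call that component its \emph{target}.

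\begin{claim}\label{targets}
For all large $m$ and every central component $C$ of $Z_m$, the exits $y(C,0),\dots,y(C,k)$ have distinct targets.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that for infinitely many $m$ there are central components $C^m,{C'}^m$ and indices $a\neq b$ such that both $y(C^m,a)$ and $y(C^m,b)$ have target ${C'}^m$. For each of these two exits, record an in-neighbor in $C^m$ and the path to ${C'}^m$. Pass to a subsequence on which $a$, $b$ and the lengths of the two paths are constant. By a diagonal argument, we may also assume that for each $j$ the images in $Z_j$ of the two components and of the recorded vertices are eventually constant.

Homomorphic images of connected graphs are connected. So in the limit we obtain linked sets $B,B'\subseteq Z$, possibly equal, on which $0\leq h\leq n$. We also obtain directed walks in $Z$,
\[
p_0\to\dots\to p_s\in B',\qquad q_0\to\dots\to q_t\in B',
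\]
such that $p_0$ and $q_0$ have in-neighbors in $B$ and satisfy \eqref{exit} for $a$ and $b$ respectively. Replace these walks by shortest directed paths in $Z$ with the same endpoints. Each is now an induced path, since a forward chord would shorten it and a backward chord would create a directed cycle.

By (a)--(c), we have $s,t\geq n$, and for $0\leq i\leq n-1$,
\[
h(p_i)=h(q_i)=n+1+i,\qquad |\rho(p_i)-6na|\leq 2n,\qquad |\rho(q_i)-6nb|\leq 2n.
\]
The bounds on $\rho$ show that $\{p_0,\dots,p_{n-1}\}$ and $\{q_0,\dots,q_{n-1}\}$ are disjoint and nonadjacent. The values of $h$ show that $B\cup B'$ contains none of these $2n$ vertices, and is adjacent to none of them except $p_0$ and $q_0$. Put $P=\{p_0,\dots,p_{n-2}\}$.

Suppose first that no $q_j$ belongs to $P$ or is adjacent to $P$. Then
\[
W=B\cup\{q_0,\dots,q_t\}\cup B'\cup\{p_{n-1},\dots,p_s\}
\]
is linked and disjoint from $P$, and its neighbors in $P$ are exactly $p_0$ and $p_{n-2}$. So $W,\{p_0\},\dots,\{p_{n-2}\}$ is a ring.

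Otherwise, choose $j$ such that $q_j$ belongs to $P$ or is adjacent to $P$. Necessarily $j\geq n$. Then
\[
W'=B\cup P\cup\{q_{n-1},\dots,q_j\}
\]
is linked and disjoint from $\{q_0,\dots,q_{n-2}\}$, and its neighbors in that set are exactly $q_0$ and $q_{n-2}$. So $W',\{q_0\},\dots,\{q_{n-2}\}$ is a ring. Both cases contradict Lemma \ref{rings}.
\end{proof}

Fix $m$ as in Claim \ref{targets}. For each central component $C$, let $V_C$ be the set of vertices of $Z_m$ with target $C$. These sets are connected and pairwise disjoint, and $C\subseteq V_C$. The $k+1$ exits of $C$ are adjacent to $V_C$ and lie in different sets of this form. So $V_C$ is adjacent to at least $k$ of the others. Contracting the sets $V_C$ gives a minor of $K_m$ of minimum degree at least $k$.
\end{proof}

\subsection{Proofs of the main theorems}

We use Mader's theorem \cite{Mad67}: for every $t$ there is $k$ such that every finite undirected graph of minimum degree at least $k$ has the complete graph on $t$ vertices as a minor.

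\begin{proof}[Proof of Theorem \ref{main}]
For (1), take a pair with a chain and let $\Theta$ be given by Lemma \ref{templates}(1). Let $G$ have no directed cycle of length less than $n$. It suffices to show that $\Theta(G)\in\cH$, so suppose not.

Let $\cB$ consist of the finite graphs $K$ such that $\Theta(K)\notin\cH$ and $K$ is an orientation of an induced minor of the Gaifman graph of a member of $\cF$. Each $K\in\cB$ has a directed cycle, because $\Theta$ is chained. For each cyclic $n$-decomposition of $K$, Lemma \ref{helix} gives $\Theta(K^\omega)\notin\cH$. Lemma \ref{obstruction} then gives a member of $\cB$ with a homomorphism to $K^\omega$. So $\cB$ is $n$-persistent.

By Lemma \ref{obstruction}, some $K_0\in\cB$ has a homomorphism to $G$, and so has no directed cycle of length less than $n$. A graph with a homomorphism to $K_0$ is $|K_0|$-colorable. By Theorem \ref{minors} and Mader's theorem, $\cB$ therefore has $|K_0|$-colorable members with arbitrarily large clique minors. This contradicts tameness.

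For (2), let $n=\lceil r\rceil$. The graph $S_r$ has no directed cycle of length less than $n$, so $\NSOP_n$ implies $\NSOP_r$ by (1). The converse always holds. Thus the set of $r$ for which $\cH$ has $\SOP_r$ is closed under $r\mapsto\lceil r\rceil$. If it is nonempty and bounded, its supremum is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fo}]
We may assume that the relation has no parameters. Indeed, we can replace $R(x,y,c)$ by the relation $R(x,y,z)\wedge z=z'\wedge\chi(z)$ between $xz$ and $yz'$, for any $\chi\in\mathrm{tp}(c)$. Given a finite graph $G$ that $R(x,y,c)$ does not realize, we take $\chi(z)$ to say that $R(x,y,z)$ does not realize $G$. The new relation has a chain and still does not realize $G$.

By model completeness we may also assume that the relation is existential. Take $\Theta$ from Lemma \ref{templates}(2), and let $w$ bound the treewidth of the Gaifman graphs of the members of $\cF$. By Lemmas \ref{helix} and \ref{obstruction}(2), the finite graphs $K$ of treewidth at most $2w+1$ with $\Theta(K)\notin\cH(\cF)$ form an $n$-persistent class. Their minors all have minimum degree at most $2w+1$. By Theorem \ref{minors}, every member of the class has a directed cycle of length less than $n$. By Lemma \ref{obstruction}, so does every $G$ with $\Theta(G)\notin\cH(\cF)$. This proves the first assertion, and the second follows as before.
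\end{proof}

\section{Helix maps and the general case}

Persistent classes capture the problem for arbitrary hereditary classes exactly.

\begin{prop}\label{criterion}
For $n\geq 3$ and a finite graph $G$, the following are equivalent.
\begin{enumerate}
\item In some $\NSOP_n$ hereditary class, some pair with a chain does not realize $G$.
\item Some $n$-persistent class has a member with a homomorphism to $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1), and let $\cB$ be the class of finite graphs that the pair does not realize. Then $G\in\cB$, and each member of $\cB$ has a directed cycle. Let $K$ be a finite graph with a cyclic $n$-decomposition, and suppose that $K^\ell$ is realized for all finite $\ell$. By compactness, so is $K^\omega$. Let $b_t$ list the tuples assigned to $D$ and to the vertices of height $t$. By Ramsey's theorem, we may assume that the pairs $b_sb_t$ with $s<t$ all have the same quantifier-free type. Take a directed $n$-cycle $c_0,\dots,c_{n-1}$ for this type. Using the copy of the $i$th part of $K$ in $c_i$, together with the common copy of $D$, we realize $K$. So $\cB$ is $n$-persistent.

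Assume (2), with persistent class $\cB$. Let $\cH$ consist of the finite graphs that receive no homomorphism from a member of $\cB$. In $\cH$, a single edge has a chain and does not realize $G$. If some member of $\cB$ maps to a graph $H$, then by pulling back a decomposition of $H$ we find a member that maps to $H^\omega$. So $H^\omega\in\cH$ implies $H\in\cH$. A class of graphs that is closed under weak embeddings and has this property is $\NSOP_n$ \cite[Fact 3.8]{Mut25}.
\end{proof}

One might try to prove integrality in general by building the required graphs directly from helix maps. Let $\cA_0$ be the class of finite graphs without directed cycles. Let $\cA_{d+1}$ consist of the finite graphs with a homomorphism to some finite graph $G$ that has a cyclic $m$-decomposition, for some $m\geq n$, such that $G^\ell\in\cA_d$ for all finite $\ell$. By the first half of the preceding proof, in an $\NSOP_n$ class every pair with a chain realizes every member of every $\cA_d$.

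Following \cite{Mut25}, a decomposition is \emph{full} if $D=\emptyset$, and \emph{directed} if all edges between distinct parts go from a part to the next. A graph with at least two vertices is \emph{cyclically $n$-indecomposable} if each of its full directed cyclic $n$-decompositions has only one nonempty part.

\begin{theorem}\label{rounds}
No cyclically $n$-indecomposable graph belongs to $\bigcup_{d<\omega}\cA_d$. In particular, for $3\leq r<n$, some finite subgraph of $S_r$ belongs to none of the classes $\cA_d$.
\end{theorem}

\begin{proof}
Say that a finite graph has \emph{depth} $0$ if it has no directed cycles. Say that it has depth at most $d+1$ if each strongly connected component has a full directed cyclic $n$-decomposition whose parts have depth at most $d$. A bound on depth passes to any graph with a homomorphism to the given one. A cyclically $n$-indecomposable graph is strongly connected, since otherwise it splits into two nonempty sets with all edges between them going one way. So it has no finite depth. It therefore suffices to prove the following, for a cyclic $m$-decomposition of $G$ with $m\geq n$:
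\[
\text{if $G^\ell$ has depth at most $d$ for all finite $\ell$, then $G$ has depth at most $d+1$.}
\]
We use induction on $d$, and may assume that $G$ is strongly connected with at least two vertices.

Suppose first that $D=\emptyset$ and that the edges between distinct parts all go forward or all go backward. Reversing the order of the parts if necessary, we have a full directed decomposition. Each part embeds in $G^1$, so has depth at most $d$. Merging $G_{n-1},\dots,G_{m-1}$ into one part creates no new directed cycles within a part. So $G$ has depth at most $d+1$.

Otherwise, a directed walk using all edges of $G$ either visits $D$ or has both a forward and a backward step between parts. Allowing heights in $\mathbb{Z}$, we can lift such a walk with arbitrary prescribed heights at its ends. So each $G^\ell$ embeds in a single strongly connected component of a longer finite cover. It follows that $d\geq 1$, and that each $G^\ell$ has a full directed cyclic $n$-decomposition with parts of depth at most $d-1$.

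View these decompositions as maps to $\mathbb{Z}/n\mathbb{Z}$. Each height determines one of finitely many maps $G\to\mathbb{Z}/n\mathbb{Z}$, and any $\ell$ heights together with $D$ span a copy of $G^\ell$. By the pigeonhole principle, there is a single map $f\colon G\to\mathbb{Z}/n\mathbb{Z}$ whose pullback to every $G^\ell$ is such a decomposition. Every edge of $G$ lifts to $G^2$, so $f$ is a full directed cyclic $n$-decomposition of $G$. The helix covers of each fiber of $f$ have depth at most $d-1$. By induction the fibers have depth at most $d$, as required.

For the last assertion, choose positive integers $N,k$ with $r\leq N/k<n$. The graph on $\mathbb{Z}/N\mathbb{Z}$ with edges $i\to i+j$, for $1\leq j\leq k$, is a subgraph of $S_r$. It is cyclically $n$-indecomposable, as in \cite[Lemma 4.9]{Mut25}. Indeed, in a full directed decomposition, at most one of any $k$ consecutive steps $i\to i+1$ changes part. The total number of changes is then at most $N/k<n$ and is divisible by $n$, so it is zero.
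\end{proof}

\begin{example}\label{wheels}
Start with the edges $a\to b$, $b\to c$ and $a\to c$. Add a long directed path from $b$ to $a$, with an edge from each of its vertices to $c$. Add a long directed path from $c$ to $b$, with an edge from $a$ to each of its vertices. The result consists of two wheels glued along a triangle, so it is planar and has treewidth $3$. Every directed cycle contains one of the two long paths.

In a full directed cyclic $n$-decomposition, assign $1$ to the edges that change part and $0$ to the others. These values are additive on transitive triangles, so they sum to zero around the rim of each wheel. Both rims therefore lie in the part containing $b$, and the graph is cyclically $n$-indecomposable. Thus planar graphs of treewidth $3$ with no short directed cycles need not belong to any $\cA_d$.
\end{example}

By Proposition \ref{criterion} and compactness, what remains of the question for hereditary classes is the following.

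\begin{question}
For an integer $n\geq 4$ and a real number $r$ with $n-1<r<n$, is there a nonempty $n$-persistent class of graphs with homomorphisms to $S_r$?
\end{question}

Such a class exists exactly when $\NSOP_r$ differs from $\NSOP_n$ for hereditary classes. By Theorem \ref{minors}, its members would have to contain arbitrarily large clique minors.

\end{document}
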